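\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\n}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{setup}{Setup}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Dade's Lemma for local rings via first syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Dade's Lemma of Bergh and Jorgensen, which says that eventual vanishing of Tor or Ext over a quotient of a local ring by a regular sequence can be tested on the intermediate hypersurfaces. Chain maps, liftings of resolutions and mapping cones are replaced by a single map of modules: multiplication by $f$, from a module to a quotient of its first syzygy.
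\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Why can the vanishing of homology be tested on one equation at a time? The first result of this kind is Dade's Lemma \cite[Lemma 11.8]{Dade}: over an algebraically closed field of characteristic $p$, the cyclic shifted subgroups of an elementary abelian $p$-group detect projectivity of finitely generated modules. In commutative algebra, the role of these subgroups is played by hypersurfaces. Let $(S,\n,k)$ be a local ring with $k$ algebraically closed, and let $R=S/I$, where $I$ is generated by a regular sequence. Bergh and Jorgensen proved in \cite{BerghJorgensen} that two finitely generated $R$-modules have eventually vanishing Tor over $R$ precisely when they do over $S/(f)$ for every $f \in I \setminus \n I$, and likewise for Ext.

The statement for Ext can also be deduced from the theory of support varieties developed in \cite{Avramov} and \cite{AvramovBuchweitz}, and the case of finite projective dimension is \cite[Corollary 2.2]{HunekeJorgensenKatz}. Restriction to hypersurfaces was later studied by differential graded methods in \cite{AvramovIyengar}. The proof in \cite{BerghJorgensen} covers both Tor and Ext. It lifts a free resolution, constructs the operators of \cite{Eisenbud} over three intermediate rings, compares them, and shows that their mapping cones lift to free resolutions. This produces a linear family of isomorphisms, to which an eigenvalue argument is applied.

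In this paper, we prove both versions in full (Theorem \ref{Thm:Tor} and Theorem \ref{Thm:Ext}) without any of these constructions. Write a module as $M=P/U$, with $P$ free over $S$. Multiplication by an element $f \in I$ gives a map
$$M \to U/IU,$$
and this map is visibly linear in $f$. When $I$ has two generators and $f$ is one of them, the map is injective, and its cokernel computes the (co)homology of $M$ over $S/(f)$. Thus the required family of isomorphisms comes directly from module maps. We keep the reduction to two generators and the eigenvalue argument from \cite{BerghJorgensen}. For principal ideals the map above is familiar from the lifting theory of modules \cite{AuslanderDingSolberg, Dao}; our contribution is to use it for two generators, with $f$ varying.

\section{Module maps}\label{Sec:Maps}

All local rings below are commutative and Noetherian, all modules are finitely generated, and regular sequences lie in the maximal ideal. We use the following standard fact, see \cite[Theorem 1.1.8 and Corollary 1.6.19]{BrunsHerzog}. If an ideal $I$ of a local ring $(S,\n,k)$ is generated by a regular sequence of length $c$, then $\dim_k I/\n I=c$, and every sequence of $c$ elements generating $I$ is regular. In particular, regular sequences may be permuted, and every $f \in I \setminus \n I$ is the first term of a regular sequence generating $I$.

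We begin with a textbook form of dimension shifting.

\begin{lemma}\label{Lem:Shift}
Let $T$ be a local ring and $R=T/(g)$, where $g$ is either zero or a non-zerodivisor in the maximal ideal. Let $M=P/U$, with $P$ a free $T$-module, and let $N$ be an $R$-module. Then for all $n \ge 1$
$$\Tor^R_n(U/gU,N) \cong \Tor^T_{n+1}(M,N), \qquad \Ext_R^n(U/gU,N) \cong \Ext_T^{n+1}(M,N).$$
\end{lemma}

\begin{proof}
We have $\Tor^T_i(U,R)=0$ for $i \ge 1$: either $R=T$, or $g$ is a non-zerodivisor on both $T$ and $U \subseteq P$. Hence a $T$-free resolution of $U$ reduces modulo $g$ to an $R$-free resolution of $U/gU$, and the left hand sides are $\Tor^T_n(U,N)$ and $\Ext_T^n(U,N)$. Now use the exact sequence $0 \to U \to P \to M \to 0$.
\end{proof}

\begin{setup}
Let $Q$ be a local ring, $J$ a proper ideal, and $M$ and $N$ modules over $R=Q/J$. Write $M=P/U$, with $P$ a free $Q$-module, and put $W=U/JU$. Since $JP \subseteq U$, every $f \in J$ defines an $R$-homomorphism
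$$\mu_f \colon M \to W, \qquad p+U \mapsto fp+JU.$$
Its source and target do not depend on $f$, and for $f,g \in J$ and $a \in Q$ we have
\begin{equation}\label{Eq:Linear}
\mu_{g-af}=\mu_g-a\mu_f.
\end{equation}
\end{setup}

The next result shows that the ring $Q/(f)$ controls the maps induced by $\mu_f$.

\begin{proposition}\label{Prop:Sequence}
In the setup above, suppose that $J=(f,g)$, where either $f,g$ is a regular sequence, or $f$ is a non-zerodivisor and $g=0$. Put $T=Q/(f)$. Then for all $n \ge 1$ there are exact sequences
$$\Tor^T_{n+2}(M,N) \to \Tor^R_n(M,N) \xrightarrow{(\mu_f)_*} \Tor^R_n(W,N) \to \Tor^T_{n+1}(M,N),$$
$$\Ext_T^{n+1}(M,N) \to \Ext_R^n(W,N) \xrightarrow{(\mu_f)^*} \Ext_R^n(M,N) \to \Ext_T^{n+2}(M,N).$$
\end{proposition}

\begin{proof}
Suppose that $\mu_f(p+U)=0$, so that $fp=fu+gv$ with $u,v \in U$. In both cases $f$ is a non-zerodivisor on $P/gP$. Therefore $p-u \in gP \subseteq U$, and so $p \in U$. Thus $\mu_f$ is injective. Its cokernel is $U/(fP+gU)=V/gV$, where $V=U/fP$, and we obtain an exact sequence of $R$-modules
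$$0 \to M \xrightarrow{\mu_f} W \to V/gV \to 0.$$
Now $V$ is a submodule of the free $T$-module $P/fP$, with quotient $M$. Hence Lemma \ref{Lem:Shift} identifies $\Tor^R_i(V/gV,N)$ with $\Tor^T_{i+1}(M,N)$, and $\Ext_R^i(V/gV,N)$ with $\Ext_T^{i+1}(M,N)$, for $i \ge 1$. The two sequences are then pieces of the long exact sequences of Tor and Ext.
\end{proof}

\section{Dade's Lemma}\label{Sec:Dade}

We first record what Proposition \ref{Prop:Sequence} says when $g=0$. Both parts of the following lemma are well known. The first gives the easy direction of the theorem, and the second gives a vanishing bound common to all the hypersurfaces.

\begin{lemma}\label{Lem:Bound}
Let $Q$ be a local ring and $R=Q/(f)$, where $f$ is a non-zerodivisor in the maximal ideal. Let $M$ and $N$ be $R$-modules with $\Tor^R_n(M,N)=0$ for $n \gg 0$. Then:
\begin{enumerate}
\item $\Tor^Q_n(M,N)=0$ for $n \gg 0$;
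\item if $d \ge 1$ and $\Tor^Q_n(M,N)=0$ for all $n>d$, then $\Tor^R_n(M,N)=0$ for all $n \ge d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{Prop:Sequence} with $g=0$, so that $T=R$ and $W=U/fU$. Lemma \ref{Lem:Shift} gives $\Tor^R_n(W,N) \cong \Tor^Q_{n+1}(M,N)$, so for $n \ge 1$ we have an exact sequence
$$\Tor^R_{n+2}(M,N) \to \Tor^R_n(M,N) \to \Tor^Q_{n+1}(M,N) \to \Tor^R_{n+1}(M,N).$$
This proves (1). In (2), the first map is surjective for all $n \ge d$, and the claim follows by descending induction on $n$.
\end{proof}

To state the theorem for an arbitrary residue field, we need a notion from \cite{AvramovBuchweitz}. A \emph{residual algebraic closure} of $(S,\n,k)$ is a faithfully flat local extension ring $S^{\sharp}$ whose maximal ideal is $\n^{\sharp}=\n S^{\sharp}$ and whose residue field is algebraically closed. Every local ring has one, by \cite[Appendice, Th\'eor\`eme 1, Corollaire]{Bourbaki}. We write $I^{\sharp}=IS^{\sharp}$ for an ideal $I$, and $M^{\sharp}=S^{\sharp} \otimes_S M$ for a module $M$.

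The following is \cite[Theorem 3.3]{BerghJorgensen}. The assumption $I \subseteq \n^2$ made there is not needed.

\begin{theorem}\label{Thm:Tor}
Let $f_1, \dots, f_c$, with $c \ge 1$, be a regular sequence in a local ring $(S,\n,k)$. Put $I=(f_1, \dots, f_c)$ and $R=S/I$. For $R$-modules $M$ and $N$, the following conditions are equivalent:
\begin{enumerate}
\item $\Tor^R_n(M,N)=0$ for $n \gg 0$;
\item for some residual algebraic closure $S^{\sharp}$ of $S$, each $f \in I^{\sharp} \setminus \n^{\sharp}I^{\sharp}$ satisfies
$$\Tor^{S^{\sharp}/(f)}_n(M^{\sharp},N^{\sharp})=0 \quad \text{for } n \gg 0;$$
\item the same holds for every residual algebraic closure of $S$.
\end{enumerate}
When $k$ is algebraically closed, \emph{(1)} holds if and only if each $f \in I \setminus \n I$ satisfies $\Tor^{S/(f)}_n(M,N)=0$ for $n \gg 0$.
\end{theorem}

\begin{proof}
For any residual algebraic closure $S^{\sharp}$, the sequence $f_1, \dots, f_c$ is regular in $S^{\sharp}$, the ring $R^{\sharp}=S^{\sharp}/I^{\sharp}$ is faithfully flat over $R$, and
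$$\Tor^{R^{\sharp}}_n(M^{\sharp},N^{\sharp}) \cong R^{\sharp} \otimes_R \Tor^R_n(M,N).$$
Thus (1) holds over $R$ if and only if it holds over $R^{\sharp}$. It therefore suffices to prove the last statement, and we assume that $k$ is algebraically closed.

Suppose that (1) holds, and let $f \in I \setminus \n I$. Extend $f$ to a regular sequence generating $I$. Removing the other $c-1$ terms one at a time with Lemma \ref{Lem:Bound}(1), we get $\Tor^{S/(f)}_n(M,N)=0$ for $n \gg 0$.

Conversely, suppose that this vanishing holds for each $f \in I \setminus \n I$. Lemma \ref{Lem:Bound}(1), applied to $f_1$, gives an integer $d \ge 1$ with $\Tor^S_n(M,N)=0$ for all $n>d$. Lemma \ref{Lem:Bound}(2) then gives
\begin{equation}\label{Eq:Uniform}
\Tor^{S/(f)}_n(M,N)=0 \quad \text{for all } n \ge d \text{ and all } f \in I \setminus \n I.
\end{equation}
We show by induction on $c$ that \eqref{Eq:Uniform} implies $\Tor^R_n(M,N)=0$ for all $n \ge d$. For $c=1$, take $f=f_1$.

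Let $c \ge 2$, and use the setup of Section \ref{Sec:Maps} with $Q=S/(f_3, \dots, f_c)$ and $J=(f_1,f_2)Q$. Let $(h,g)$ be either the pair $(f_1,f_2)$, or a pair $(f_2-af_1,f_1)$ with $a \in S$. Then $f_3, \dots, f_c,h,g$ is a minimal generating sequence of $I$, hence regular. Consequently, the ideal $I'=(f_3, \dots, f_c,h)$ is generated by a regular sequence of length $c-1$, and $I' \setminus \n I' \subseteq I \setminus \n I$. Since $S/I'=Q/(h)$, induction gives
$$\Tor^{Q/(h)}_n(M,N)=0 \quad \text{for all } n \ge d.$$
Fix $n \ge d$, and put $H=\Tor^R_n(M,N)$. By Proposition \ref{Prop:Sequence}, applied to the regular sequence $h,g$ in $Q$, the map
$$(\mu_h)_* \colon H \to \Tor^R_n(W,N)$$
is bijective for each of our choices of $h$. We may therefore define an endomorphism $\theta=(\mu_{f_1})_*^{-1} \circ (\mu_{f_2})_*$ of $H$, and by \eqref{Eq:Linear}
$$\theta-a=(\mu_{f_1})_*^{-1} \circ (\mu_{f_2-af_1})_*$$
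is an automorphism for every $a \in S$. Hence $\theta$ induces an operator without eigenvalues on the finite dimensional $k$-vector space $H/\n H$. As $k$ is algebraically closed, this space is zero, and $H=0$ by Nakayama's Lemma.
\end{proof}

Where has the machinery of \cite{BerghJorgensen} gone? The construction and comparison of operators in \cite[Section 2]{BerghJorgensen} is replaced by the identity \eqref{Eq:Linear}. The free resolution built in \cite[Lemma 3.1 and Theorem 3.2]{BerghJorgensen} is replaced by the computation of the kernel and cokernel of $\mu_f$. The eigenvalue argument takes place in a fixed degree, so it needs a vanishing bound independent of $f$. This point is left implicit in \cite{BerghJorgensen}, and is supplied here by \eqref{Eq:Uniform}. Periodicity is used in a similar way in the proof of \cite[Theorem 3.9]{AvramovIyengar}.

\begin{remark}
The four-term sequence in the proof of Lemma \ref{Lem:Bound} is part of the classical change of rings sequence; an elementary derivation appears in \cite[proof of Lemma 1.5]{Murthy}. For a principal ideal, the injection $\mu_f \colon M \to U/fU$ splits exactly when $M$ is weakly liftable \cite[Proposition 3.2]{AuslanderDingSolberg}. Its relation to the change of rings sequence is explained in \cite[proof of Proposition 3.1]{Dao}. For cyclic modules, the map $Q/J \to J/J^2$ sending $1$ to $f$ occurs in \cite[Lemma 4.2]{Dao}.
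\end{remark}

Finally, we turn to cohomology and prove \cite[Theorem 3.4]{BerghJorgensen}, using the second sequence of Proposition \ref{Prop:Sequence}.

\begin{theorem}\label{Thm:Ext}
Let $f_1, \dots, f_c$, with $c \ge 1$, be a regular sequence in a local ring $(S,\n,k)$. Put $I=(f_1, \dots, f_c)$ and $R=S/I$. For $R$-modules $M$ and $N$, the following conditions are equivalent:
\begin{enumerate}
\item $\Ext_R^n(M,N)=0$ for $n \gg 0$;
\item for some residual algebraic closure $S^{\sharp}$ of $S$, each $f \in I^{\sharp} \setminus \n^{\sharp}I^{\sharp}$ satisfies
$$\Ext_{S^{\sharp}/(f)}^n(M^{\sharp},N^{\sharp})=0 \quad \text{for } n \gg 0;$$
\item the same holds for every residual algebraic closure of $S$.
\end{enumerate}
When $k$ is algebraically closed, \emph{(1)} holds if and only if each $f \in I \setminus \n I$ satisfies $\Ext_{S/(f)}^n(M,N)=0$ for $n \gg 0$.
\end{theorem}

\begin{proof}
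Since $R$ is Noetherian and $M$ is finitely generated, Ext commutes with flat base change, so we may again assume that $k$ is algebraically closed. For a quotient $Q \to Q/(f)$ as in Lemma \ref{Lem:Bound}, Proposition \ref{Prop:Sequence} and Lemma \ref{Lem:Shift} give exact sequences
$$\Ext_{Q/(f)}^{n+1}(M,N) \to \Ext_Q^{n+1}(M,N) \to \Ext_{Q/(f)}^n(M,N) \to \Ext_{Q/(f)}^{n+2}(M,N)$$
for $n \ge 1$. Hence Lemma \ref{Lem:Bound} holds for Ext, where in part (2) the last map is injective for $n \ge d$. As before, this yields the `only if' direction, and for the converse it yields \eqref{Eq:Uniform} with Ext in place of Tor.

In the induction step, fix $n \ge d$ and put $H=\Ext_R^n(M,N)$. Proposition \ref{Prop:Sequence} shows that $(\mu_h)^* \colon \Ext_R^n(W,N) \to H$ is bijective for $h=f_1$ and for all $h=f_2-af_1$. Then $\theta=(\mu_{f_2})^* \circ ((\mu_{f_1})^*)^{-1}$ is an endomorphism of $H$ with $\theta-a$ invertible for every $a \in S$, and the same eigenvalue argument gives $H=0$.
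\end{proof}

\end{document}
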